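\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\begin{center}
{\Large\bf Minimal Yukawa Sector of SUSY SO(10)\\[4pt]
without Dimension-Five Proton Decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Supersymmetric $SO(10)$ with Yukawa couplings to one $10_H$ and one
$\overline{126}_H$ describes fermion masses well if $B-L$ is broken near
$10^{12}$--$10^{13}$ GeV. Adding a $54_H$ to the minimal Higgs sector permits
such a scale, but Higgsino-mediated proton decay then calls for very heavy
sfermions, or for an extra pair of Higgs doublets at an intermediate scale.
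Here we show that neither is needed if the $54_H$ is replaced by a $45_H$ and
two $10_H$ that do not couple to matter. We give a supersymmetric vacuum and its
heavy spectrum in closed form. One condition on the mass parameters removes all
$d=5$ baryon number violating operators exactly, while every charged state
beyond the MSSM stays at the GUT scale. The theory reproduces any generic fit of
the minimal Yukawa sector, and its gauge couplings unify with all one-loop GUT
thresholds included. We also show that the $45_H$ alone is enough to lower the
$B-L$ scale. That variant has 33 real parameters, against 37 for the $54_H$. It
retains the $d=5$ operators and points to large $\tan\beta$.
\end{abstract}

\section{Introduction}

In $SO(10)$ unification one spinor $\Psi(16)$ holds a whole family and its
right-handed neutrino, so that all fermion masses can be traced to very few
couplings. The symmetric square of the spinor is $10+126$, and the smallest
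realistic renormalizable Yukawa sector uses a $10_H$ and a $\overline{126}_H$
\cite{BM}. In the supersymmetric (SUSY) theory it gives, at the GUT scale,
\begin{equation}
\begin{aligned}
Y_D&=H+F, & Y_U&=r(H+sF), & M_R&=c_RF,\\
Y_E&=H-3F, & Y_{\nu_D}&=r(H-3sF). &&
\end{aligned}
\label{sum}
\end{equation}
Here $H$ and $F$ are symmetric matrices in family space, and $M_R$ is the
right-handed neutrino mass matrix. These relations have been fitted to the data
many times \cite{fits,BBS,DSS,BFKS}. The numbers $r$, $s$ and $c_R$ are free in
a fit. In a complete theory they must come from the Higgs sector, which also
determines the GUT thresholds and the proton lifetime.

The smallest candidate is $\{10_H+\overline{126}_H+126_H+210_H\}$, with 26 real
parameters in all \cite{minimal}. It fails because the fits need a $B-L$
breaking scale $V_R\sim10^{12}$--$10^{13}$ GeV, at which its spectrum is not
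compatible with unification \cite{BMSV,failure}. Babu, Bajc and Saad \cite{BBS}
repaired this by adding a $54_H$. Their model has 37 real parameters, and they
obtained a fit with $\chi^2=4$ for
\begin{equation}
r=8.7306,\qquad s=0.33971+0.01039\,i,\qquad c_R=3.187\times10^{14}\ {\rm GeV}.
\label{fit}
\end{equation}
In this paper we construct a different completion, which keeps
Eq.~(\ref{sum}) and has no $d=5$ proton decay.

\section{Problems with the existing completions}

The main difficulty is the decay $p\to\overline\nu K^+$. For a wino of 1 TeV, the
lowest allowed sfermion mass found in Ref.~\cite{BBS} is 242 TeV. A recent study
that replaces the Higgs sector by a single effective color triplet also arrives
at a mini-split spectrum, with scalars above 11 TeV \cite{CF}.

With one $10_H$, no choice of Higgs parameters removes the $d=5$ operators. For
$V_R\to0$ the triplet of the $210_H$ decouples, and the triplet mass matrix $M_T$
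is $4\times4$. Three triplets and two antitriplets couple to matter. For the
$LLLL$ and $RRRR$ operators to vanish with generic Yukawa matrices, the
corresponding $3\times2$ block of $M_T^{-1}$ must be zero. Two columns of
$M_T^{-1}$ would then be parallel, which is impossible.

Babu, Fukuyama, Khan and Saad \cite{BFKS} added a second $10_H$, three singlets
and a Peccei--Quinn symmetry to the $54_H$ model. This suppresses the amplitude by
$M_{PQ}/M_{GUT}$ and allows TeV sfermions. The price is a second pair of Higgs
doublets at $M_{PQ}\sim10^{11}$--$10^{12}$ GeV, whose effect on the running has to
be offset by lowering some colored multiplets. The proposals of
Refs.~\cite{others} instead enlarge the Yukawa sector by a $120_H$.

A second difficulty is that the heavy spectrum can have accidental zeros. In the
notation of Refs.~\cite{BBS,FIKMO}, put
$\tilde m=m_1+\lambda_{10}V_E/(2\sqrt{15})$. At $V_R=0$ the stationary condition
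for $V_3$ and the mass of the $(8,3,0)$ multiplet are
\begin{equation}
\tilde m+\lambda_1\Big(\frac{V_1}{\sqrt6}+\frac{\sqrt2\,V_2}{3}\Big)=0,\qquad
M_{(8,3,0)}=\tilde m-\lambda_1\Big(\frac{V_1}{\sqrt6}+\frac{V_2}{3\sqrt2}\Big).
\end{equation}
Hence $M_{(8,3,0)}=-\lambda_1(2V_1+\sqrt3V_2)/\sqrt6$. This is generically nonzero
on the first vacuum branch of Ref.~\cite{BBS}. It vanishes on the second,
$V_1/V_2=-\sqrt3/2$, which contains the point quoted there for 242 TeV. We shall
therefore display every mass sector of our theory and impose unification
explicitly.

\section{Proposed solution}\label{proposal}

We drop the $54_H$ and use the Higgs fields
\begin{equation}
\Phi(210),\qquad A(45),\qquad \Delta(126),\qquad \Db(\overline{126}),\qquad
H_I(10),\quad I=1,2,3 .
\end{equation}
The cubic couplings are required to conserve a global charge
\begin{equation}
\cQ(\Psi)=-1,\qquad \cQ(H_1)=\cQ(\Db)=2,\qquad \cQ(\Delta)=-2,
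\end{equation}
with the other fields neutral. All gauge invariant mass terms are allowed, so the
symmetry is softly broken. Only $H_1$ and $\Db$ couple to matter.

Our main result is the following. \emph{Let $r>0$ with $r\neq1$, a complex
$s\neq0,1$, and the three MSSM gauge couplings be given. For $V_R\ll M_{GUT}$
there are parameters and a supersymmetric vacuum such that:}
\begin{enumerate}
\item[(i)] \emph{$SO(10)$ breaks to the Standard Model (SM) group, with $B-L$
broken at $V_R$. Every SM-charged state beyond the MSSM has a mass that stays
nonzero as $V_R\to0$.}
\item[(ii)] \emph{Eq.~(\ref{sum}) holds with the given $r$ and $s$, and with
arbitrary $H$ and $F$.}
\item[(iii)] \emph{The gauge couplings unify when all one-loop GUT thresholds are
included.}
\item[(iv)] \emph{The operators $QQQL$ and $u^cu^cd^ce^c$ are absent for all
flavors.}
\end{enumerate}
Statements (ii) and (iii) are derived at leading order in $V_R/M_{GUT}$, while
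(iv) is exact in $V_R$. The four statements are established in
Secs.~\ref{vacuum}--\ref{proton}, in this order. For the fit (\ref{fit}) we give
a solution whose Higgs couplings are all of order one. In Sec.~\ref{single} we
show that (i) already holds with a single $10_H$, in a theory with fewer
parameters than that of Ref.~\cite{BBS}.

The idea of using additional $10$'s and an adjoint to switch off triplet exchange
while keeping the extra doublets heavy is due to Babu and Barr \cite{BB}; see
also Refs.~\cite{LM,BT}. Their mechanism uses an adjoint aligned with $I_{3R}$.
Our adjoint has no special alignment, and it is the same field that makes a low
$V_R$ possible. General mass matrices for these representations, and the
existence of rank-five vacua, can be found in Ref.~\cite{FIKMO}. What we add is a
solvable vacuum and the proof that (i)--(iv) hold together.

\section{The superpotential, the vacuum and the spectrum}\label{vacuum}

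The calculation is short if all Higgs fields are written as $16\times16$ matrices.
Since $16\times\overline{16}=1+45+210$, the fields $A$ and $\Phi$ are the two
orthogonal parts of a traceless matrix acting on $\Psi$. The fields $H_I$ and $\Db$
are symmetric matrices with lower spinor indices. The field $\Delta$ has upper
indices, and $\tilde H_I$ denotes $H_I$ written with upper indices. With
$\langle Z\rangle=\tr Z/16$, the most general superpotential is
\begin{align}
W={}&\frac{m_1}{2}\langle\Phi^2\rangle+\frac{\lambda_1}{6}\langle\Phi^3\rangle
+\frac{m_4}{2}\langle A^2\rangle+\frac{\lambda_5}{2}\langle A^2\Phi\rangle
+\frac{\lambda_7}{2}\langle A\Phi^2\rangle\nonumber\\
&+\tr\big[(m_2+\lambda_2\Phi+\lambda_6A)\Delta\Db\big]
+\lambda_3\tr[\Phi\Delta H_1]
+\frac12M_{IJ}\tr[\tilde H_IH_J]+\kappa\,\tr[A\tilde H_2H_3]\nonumber\\
&+\Psi^T\big(\sqrt2\,Y_{10}H_1+\sqrt6\,Y_{126}\Db\big)\Psi .
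\label{W}
\end{align}
The K\"ahler potential is
$\langle\Phi^\dagger\Phi\rangle+\langle A^\dagger A\rangle$ plus
$\tr Z^\dagger Z$ for each symmetric matrix $Z$.

We label spinor weights by five signs $\epsilon_k$ with product $+1$, the first
three referring to color. Up to permutations within each group of signs,
\[
\begin{array}{lll}
\nu^c=(+++,++),& u^c=(+--,++),& Q=(++-,+-),\\
e^c=(+++,--),& d^c=(+--,--),& L=(---,+-).
\end{array}
\]
The SM singlet vacuum expectation values (VEVs) are the diagonal matrices
\begin{align}
\Phi&=p\,\epsilon_4\epsilon_5
+a(\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)
+\omega(\epsilon_1+\epsilon_2+\epsilon_3)(\epsilon_4+\epsilon_5),\nonumber\\
A&=b(\epsilon_1+\epsilon_2+\epsilon_3)+c(\epsilon_4+\epsilon_5),
\end{align}
and the $\nu^c\nu^c$ entries $\sigma$ and $\bar\sigma$ of $\Delta$ and $\Db$. On
these directions
\begin{align}
W={}&\frac{m_1}{2}(p^2+3a^2+6\omega^2)+\lambda_1(a^3+3p\omega^2+6a\omega^2)
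+\frac{m_4}{2}(3b^2+2c^2)\nonumber\\
&+\lambda_5(3ab^2+pc^2+6\omega bc)+3\lambda_7(abp+2b\omega^2+2ac\omega)\nonumber\\
&+\big[m_2+\lambda_2(p+3a+6\omega)+\lambda_6(3b+2c)\big]\sigma\bar\sigma .
\label{Wvev}
\end{align}
Up to normalizations this agrees with Eq.~(26) of Ref.~\cite{FIKMO}.

We now choose $\lambda_1=\lambda_5=\lambda$, $\lambda_2=\lambda_6=\eta$ and
$m_1=m_4$, with $\lambda,\eta\neq0$, and take the $D$-flat configuration
\begin{equation}
p=a=c=v,\qquad \omega=b=xv,\qquad \sigma=\bar\sigma=V_R .
\label{ansatz}
\end{equation}
The $F$-term equations of $p$, $a$ and $c$ then coincide, and so do those of
$\omega$ and $b$. With $\tau=\eta V_R^2/v^2$ they read
\begin{equation}
\frac{m_1}{v}+\lambda(1+3x^2)+3\lambda_7x+\tau=0,\qquad
\frac{m_1}{v}\,x+4\lambda x+\lambda_7(1+2x^2)+\tau=0 .
\end{equation}
Together with the equation for $\sigma$, they are solved for any $V_R$ by
\begin{equation}
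\lambda_7=-3\lambda x-\frac{\tau}{1+x},\qquad
\frac{m_1}{v}=\lambda(6x^2-1)+\tau\,\frac{2x-1}{1+x},\qquad
m_2=-3\eta v(2+3x).
\label{solution}
\end{equation}

The spectrum at $V_R=0$ is derived in Appendix \ref{details}. The charged states of
$\Phi$ and $A$ are listed in Table \ref{t210}, and those of $\Delta$ and $\Db$ in
Table \ref{t126}. The five singlets of $\Phi$ and $A$ have the mass determinant
\begin{equation}
216\,x^2(x^2-1)^2(6x^2-1)(15x^2+1)\,(\lambda v)^5 .
\label{singlets}
\end{equation}
All these quantities are nonzero when $x$ lies outside the finite set
\begin{equation}
\cE=\Big\{0,\ \pm1,\ \pm\frac13,\ \pm\frac{i}{\sqrt3},\ \pm\frac1{\sqrt6},\
\pm\frac{i}{\sqrt{15}},\ -\frac35,\ -\frac37,\ -\frac5{11}\Big\}.
\end{equation}
For such $x$ the only zero modes of these four fields are $\sigma$, $\bar\sigma$
and the Goldstone multiplets of $SO(10)\to{\rm SM}\times U(1)_{B-L}$. A small $V_R$
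changes the mass matrices by $O(V_R)$, so the heavy states stay heavy. One
combination of $\sigma$ and $\bar\sigma$ is eaten. The other is a SM singlet of
mass $O(V_R^2/v)$, by Eq.~(\ref{radial}). This proves (i), except for the $H_I$,
which are treated in the next section.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|l|l|c|c|c|c|c|}
\hline
Multiplet & Blocks (weights) & Mass, determinant or $D$ & $\xi_A/v$ & $t$ & $z$ & $B_3$ & Value\\
\hline
$(8,3,0)$ & $QQ$ & $3(x^2-1)$ && $-\frac{25}2$ & $\frac{11}2$ & 9 & 1.952\\
$(8,1,1)$; $(3,3,\frac23)$ & $ud$; $QL$ & $9x^2-1$ && $-\frac32$ & $-\frac32$ & 9 & 2.154\\
$(3,1,\frac53)$ & $ue$ & $(3x-1)(x-1)$ && 5 & $-4$ & 1 & 4.417\\
$(3,1,\frac13)$ & $d\nu$ & $(3x+1)(x+1)$ && 1 & 0 & 1 & 0.317\\
$(6,2,\frac56)$ & $Qu$ & $2(3x+1)(x-1)$ && 5 & $-1$ & 10 & 2.471\\
$(6,2,\frac16)$ & $Qd$ & $2(3x-1)(x+1)$ && 1 & 3 & 10 & 2.268\\
$(1,2,\frac12)$; $(1,2,\frac32)$ & $L\nu$; $Le$ & $2(3x^2+1)$ && 0 & $-2$ & 0 & 4.100\\
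\hline
$(1,3,0)$ & $QQ,LL$ $(\frac34,\frac14)$ & $72x^2(x^2-1)$ && $-\frac52$ & $\frac12$ & 0 & 16.41\\
$(8,1,0)$ & $QQ,uu,dd$ $(\frac12,\frac14,\frac14)$ & $216x^2(x^2-1)^2$ && $\frac52$ & $\frac12$ & 3 & 32.02\\
\hline
$(1,1,1)$ & $ud,e\nu$ $(\frac34,\frac14)$ & $2$ & $2$ & $\frac12$ & $-\frac12$ & 0 & 0.500\\
$(3,1,\frac23)$ & $QL,u\nu,de$ $(\frac12,\frac14,\frac14)$ & $2x^2(9x^2-1)$ & $2x$ & $\frac32$ & $-\frac12$ & 1 & 1.077\\
$(3,2,\frac16)$ & $Qd,Q\nu,uL$ $(\frac12,\frac14,\frac14)$ & $2x(x+1)(3x-1)^2$ & $1+x$ & $-2$ & 1 & 2 & 22.31\\
$(3,2,\frac56)$ & $Qu,Qe,dL$ $(\frac12,\frac14,\frac14)$ & $2x(x-1)(3x+1)^2$ & $1-x$ & 0 & $-1$ & 2 & 0.448\\
\hline
\end{tabular}
\caption{Charged states of $\Phi$ and $A$, in units $\lambda v=1$. Multiplets are
labeled by their dimensions and $|Y|$, and conjugates are understood. The three
groups give unmixed masses, determinants of mixed sectors, and the minor $D$ of
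each Goldstone sector. The exponents $t,z,B_3$ of Sec.~\ref{thresholds} are summed
over the multiplets named in a row. The last column is the modulus of the entry
(of $Dv^2/\xi_A^2$ in the third group) at the point (\ref{xvalue}).}
\label{t210}
\end{table}

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|p{8.2cm}|l|c|c|c|c|}
\hline
Multiplets and blocks (weights) & Mass & $t$ & $z$ & $B_3$ & Value\\
\hline
$(1,1,2)_{ee}$, $(1,3,1)_{LL}$, $(6,1,\frac43)_{uu}$, $(3,2,\frac76)_{uL}$
 & $4(1+3x)$ & 10 & $-10$ & 7 & 3.105\\
$(1,1,1)_{e\nu}$, $(3,1,\frac23)_{u\nu}$ & $2(1+3x)$ & 2 & $-1$ & 1 & 1.553\\
$(6,3,\frac13)_{QQ}$, $(6,1,\frac23)_{dd}$, $(8,2,\frac12)_{Qd}$
 & $8(1+x)$ & $-9$ & 9 & 32 & 3.270\\
$(3,2,\frac16)_{Q\nu}$ & $4(1+x)$ & $-2$ & 1 & 2 & 1.635\\
$(6,1,\frac13)_{ud}$, $(3,3,\frac13)_{QL}$, $(8,2,\frac12)_{Qu}$,
$(3,2,\frac16)_{dL}$, $(3,2,\frac76)_{Qe}$, $(3,1,\frac43)_{de}$, and
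$(3,1,\frac13)$ in $QL,ud$ $(\frac12,\frac12)$
 & $2(3+5x)$ & $-1$ & 1 & 26 & 0.1795\\
\hline
$(3,1,\frac13)$ in $QQ,ue,d\nu$ $(\frac12,\frac14,\frac14)$; $2\times2$ determinant
 & $8(1+x)(3+7x)$ & 1 & 0 & 1 & 3.749\\
$(1,2,\frac12)$ in $Qu,L\nu$ $(\frac34,\frac14)$ & $3+7x$ & $-1$ & 0 & 0 & 1.147\\
$(1,2,\frac12)$ in $Qd,Le$ $(\frac34,\frac14)$ & $5+11x$ & $-1$ & 0 & 0 & 1.518\\
\hline
\end{tabular}
\caption{The $\Delta\Db$ mass terms of the charged states, in units $-\eta v=1$.
The notation is that of Table \ref{t210}.}
\label{t126}
\end{table}

The equalities chosen above Eq.~(\ref{ansatz}) serve only to make the vacuum
solvable. Since the determinant (\ref{singlets}) is nonzero, the implicit function
theorem extends the vacuum and its heavy spectrum to an open set of couplings. A
small $V_R$ requires one tuning, that of $m_2$, as it does in Ref.~\cite{BBS}.

\section{The light doublets and the Yukawa sector}\label{yukawa}

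The mass matrix of the three $10$'s is
\begin{equation}
\cM(\alpha)=\begin{pmatrix}
M_{11}&M_{12}&M_{13}\\ M_{12}&M_{22}&M_{23}+\kappa\alpha\\
M_{13}&M_{23}-\kappa\alpha&M_{33}\end{pmatrix},
\end{equation}
where $\alpha=b$ for the color triplets and $\alpha=c$ for the doublets. Triplets
and up-type doublets multiply it from the right. Its determinant and its $(1,1)$
cofactor are
\begin{equation}
\det\cM(\alpha)=\det M+\kappa^2\alpha^2M_{11},\qquad
C(\alpha)=M_{22}M_{33}-M_{23}^2+\kappa^2\alpha^2 .
\end{equation}
We impose two conditions,
\begin{equation}
\det\cM(c)=0,\qquad C(b)=0 .
\label{conditions}
\end{equation}
The first is the usual doublet--triplet tuning. The second will remove proton
decay. They imply
\begin{equation}
\det\cM(b)=\kappa^2(b^2-c^2)M_{11},\qquad C(c)=-\kappa^2(b^2-c^2).
\label{dets}
\end{equation}
For $\kappa M_{11}\neq0$ and $x\neq\pm1$, the triplet matrix therefore has rank
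three and the doublet matrix has rank two.

At $V_R=0$ the only other mixing is the term $\lambda_3\tr[\Phi\Delta H_1]$. It is
removed by shifting $\Db$ by a multiple of $H_1$, a transformation of unit
determinant. Thus all triplets are heavy and exactly one pair of doublets is
light, which completes the proof of (i).

The same shift gives the $\Db$ content of the light doublets. In the blocks
$(Qu,L\nu)$, the doublets of $H_1$ and $\Db$ are the unit vectors
$(\sqrt3/2,1/2)$ and $(1/2,-\sqrt3/2)$, and likewise in $(Qd,Le)$. This accounts
for the factor $-3$ in Eq.~(\ref{sum}). By Eq.~(\ref{entries}), the matrix element
of $\Phi$ between the two vectors is $-\sqrt3\,v(1+x)$ for up-type doublets and
$-\sqrt3\,v(1-x)$ for down-type doublets. With the masses of Table \ref{t126}, the
ratios of the $\Db$ component to the $H_1$ component are
\begin{equation}
q_u=-\frac{\sqrt3\,\lambda_3}{\eta}\,\frac{1+x}{3+7x},\qquad
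q\equiv q_d=-\frac{\sqrt3\,\lambda_3}{\eta}\,\frac{1-x}{5+11x}.
\end{equation}
Let $N_u$ and $N_d$ be the $H_1$ components of the normalized light doublets. Then
Eq.~(\ref{sum}) holds with $H=N_dY_{10}$, $F=N_d\,q\,Y_{126}$ and
\begin{equation}
r=\frac{N_u}{N_d},\qquad
s=\frac{q_u}{q_d}=\frac{(1+x)(5+11x)}{(1-x)(3+7x)},\qquad
c_R=\frac{2\sqrt6\,V_R}{N_d\,q}.
\label{rs}
\end{equation}
The type-II seesaw is negligible, since the weak triplets are at the GUT scale.

We first show that any $s\neq0,1$ is reached. The solutions of Eq.~(\ref{rs}) are
\begin{equation}
x_\pm=\frac{2s-8\pm\sqrt{(1-s)(9-25s)}}{11+7s},
\label{xs}
\end{equation}
and they are exchanged by the map $x\mapsto-(17x+7)/(39x+17)$. This map exchanges
$-1$ with $-5/11$, where $s=0$, and $1$ with $-3/7$, where $s=\infty$. It fixes
$-1/3$, where $s=1$. It sends every other point of $\cE\cup\{\infty\}$ out of that
set. So for $s\neq0,1$ at least one solution is finite and lies outside $\cE$.

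To obtain $r$, put $P=\kappa v(x+1)$ and take
\begin{equation}
\cM(\alpha)=\begin{pmatrix}
mh^2&-Ph&-mh\\ -Ph&0&\kappa(b+\alpha)\\ -mh&\kappa(b-\alpha)&m\end{pmatrix},
\qquad m,h\neq0 .
\label{texture}
\end{equation}
This satisfies both conditions (\ref{conditions}). The right and left null vectors
of $\cM(c)$ are
\begin{equation}
(1,\,0,\,h)\qquad\text{and}\qquad\Big(1,\ yh,\ \frac{x+1}{x-1}\,h\Big),\qquad
y=\frac{2m}{\kappa v(1-x^2)} .
\end{equation}
Consequently
\begin{equation}
N_u^{-2}=1+|h|^2+|sq|^2,\qquad
N_d^{-2}=1+|h|^2\Big(|y|^2+\Big|\frac{1+x}{1-x}\Big|^2\Big)+|q|^2 .
\label{norms}
\end{equation}
Given $r>1$, choose nonzero $h$ and $q$ small enough that $N_u/N_d<r$ at $y=0$. The
ratio grows without bound with $|y|$, so it equals $r$ for some $y\neq0$. For
$r<1$, reverse the sign of $\kappa$ at fixed $M_{IJ}$. This transposes $\cM$ and
exchanges the two null vectors, and the same argument applies to $N_d/N_u$. This
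proves (ii). Only the ratios $m/\kappa v$ and $\lambda_3/\eta$ have been used, so
$v$, $m$ and $\eta$ are still free.

\section{GUT threshold corrections}\label{thresholds}

Let $\alpha_i(\mu)$ be the gauge couplings extrapolated in the MSSM. One-loop
matching in the $\overline{\rm DR}$ scheme requires
\begin{equation}
\frac{4\pi}{g^2(\mu)}=\alpha_i^{-1}(\mu)
+\frac1{2\pi}\sum_kB_i^{(k)}\ln\frac{M_k}{\mu},\qquad i=1,2,3 .
\label{match}
\end{equation}
A conjugate pair of chiral multiplets $(n_3,n_2,Y)$ has
\begin{equation}
B_1=\tfrac65\,n_3n_2Y^2,\qquad B_2=2n_3T(n_2),\qquad B_3=2n_2T(n_3),
\end{equation}
where $T$ is the Dynkin index. A real multiplet counts half as much. A massive
vector multiplet counts $-2$ times a chiral one. The $B-L$ gauge multiplet, $\nu^c$,
$\sigma$ and $\bar\sigma$ are SM singlets and do not contribute.

Define
\begin{equation}
t=\tfrac5{12}(B_1-3B_2+2B_3),\qquad z=\tfrac1{12}(-5B_1+3B_2+2B_3).
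\end{equation}
The two differences of Eqs.~(\ref{match}) then become
\begin{equation}
\prod_kM_k^{t_k}=M_T^*,\qquad \prod_kM_k^{z_k}=(M_G^*)^3 .
\end{equation}
The right-hand sides are fixed by low-energy data. They are the values that the
triplet mass and the product $M_V^2M_\Sigma$ would need in minimal SUSY $SU(5)$
\cite{HMY}.

Only products of masses enter. Suppose that a mass matrix has one zero mode, with
left and right null vectors $\ell$ and $\rho$. Its adjugate is proportional to
$\rho\,\ell^T$, and the norm of the adjugate is the product of the nonzero masses.
Hence
\begin{equation}
\prod_{M_k\neq0}M_k=|{\rm cofactor}_{11}|\,
\frac{\|\ell\|\,\|\rho\|}{|\ell_1\rho_1|}.
\label{pseudo}
\end{equation}
In a Goldstone sector both null vectors equal the vector $\xi$ of Appendix
\ref{details}, and $M_V=g\|\xi\|$. The norm of $\xi$ cancels between the chiral and
vector multiplets, which leaves the factor $|D|/(g^2|\xi_A|^2)$. For the doublets of
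$H_I$, $\Delta$ and $\Db$, Eq.~(\ref{pseudo}) gives $|C(c)|/(N_uN_d)$ times the two
doublet entries of Table \ref{t126}. The triplets give $|\det\cM(b)|$ times their
entries in that table. By Eq.~(\ref{dets}), the net contribution of the $10$'s to
$M_T^*$ is $|M_{11}|N_uN_d$.

Multiplying out the two tables, we obtain
\begin{equation}
M_T^*=K_T\,|M_{11}|\,N_uN_d,\qquad (M_G^*)^3=K_G\,g^2|\lambda v^3|,
\label{unif}
\end{equation}
where
\begin{align}
K_T&=\left|\frac{(1-3x)^2(1+3x)^{18}}{2^5\,3^{10}\,x^2(1+x)^{16}(3+5x)(5+11x)}\right|,\\
K_G&=\left|\frac{2^{13}\,3^8\,x^2(1-x)^3(1+x)^{19}(3+5x)}{(1-3x)(1+3x)^{16}(1+3x^2)^2}\right| .
\end{align}
The remaining condition, at $\mu=|v|$, is
\begin{equation}
\frac{8\pi^2}{g^2}=\frac{2\pi}{\alpha_3(|v|)}+59\ln|\lambda|+70\ln|\eta|-10\ln g
+\ln\Big|\frac{\det\cM(b)}{v^3}\Big|+L_3(x).
\label{third}
\end{equation}
Here $L_3$ is the sum of $B_3\ln({\rm Value})$ over both tables, evaluated at the
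given $x$.

For any $g$ and $\lambda$, Eqs.~(\ref{unif}) fix $|m|$ and $|v|$, and
Eq.~(\ref{third}) then fixes $|\eta|$. These are the three quantities left free in
Sec.~\ref{yukawa}. This proves (iii).

\vspace{8pt}
\noindent\textbf{A solution for the fit of Ref.~\cite{BBS}}
\vspace{4pt}

For the value of $s$ in Eq.~(\ref{fit}), the root $x_-$ gives
\begin{equation}
x=-0.5916+0.0159\,i,\qquad K_T=1.48,\qquad K_G=1.39,\qquad L_3=49.5 .
\label{xvalue}
\end{equation}
The thresholds of the large multiplets thus nearly cancel in Eq.~(\ref{unif}).
Taking $h=q=1$, Eqs.~(\ref{rs}) and (\ref{norms}) reproduce $r$ and $c_R$ with
\begin{equation}
N_u=0.688,\qquad N_d=0.0787,\qquad |m/\kappa v|=4.10,\qquad
V_R=5.1\times10^{12}\ {\rm GeV}.
\end{equation}
With the matrices $H$ and $F$ of Ref.~\cite{BBS}, the largest entries of $Y_{10}$
and $Y_{126}$ have moduli $0.69$ and $0.17$.

As representative inputs we use $M_T^*=3\times10^{15}$ GeV and
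$M_G^*=2\times10^{16}$ GeV \cite{MP}. For $g=\lambda=\eta=0.7$ we find
\begin{equation}
\begin{gathered}
|v|=2.6\times10^{16}\ {\rm GeV},\qquad |m|=3.7\times10^{16}\ {\rm GeV},\\
|\kappa|=0.36,\qquad |\lambda_3|=0.39,\qquad |\lambda_7|=1.24 .
\end{gathered}
\end{equation}
Eq.~(\ref{third}) then holds for $\alpha_3^{-1}(|v|)=24.9$, a typical MSSM value. A
shift of this input by one unit is absorbed by a 9\% change in $\eta$. By
Eq.~(\ref{vectors}), the $(3,2,\frac16)$ and $(3,2,\frac56)$ gauge bosons have
masses $1.5\times10^{16}$ GeV and $5.7\times10^{16}$ GeV.

\section{Proton decay}\label{proton}

We now keep $V_R$ arbitrary, so that the color triplet of $\Phi$ mixes with the
others. All VEVs are neutral under
\begin{equation}
\cQ'=\cQ+(B-L).
\end{equation}
Every mass term therefore conserves $\cQ'$, except for the entries $M_{1J}$.

Consider first heavy fields whose SM quantum numbers do not occur in the $10$.
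Their exchange conserves $\cQ'$. A superpotential term with four matter fields has
$\cQ=-4$, so it must have $B-L=4$, and it then contains no quarks. Doublet exchange
conserves baryon number. Only the triplets $(3,1,-\frac13)$ remain.

There are seven triplets and seven antitriplets. Those in $H_I$ are denoted by
$T_I$ and $\overline T_I$, with $\cQ'(T_1)=\frac43$ and
$\cQ'(\overline T_1)=\frac83$. The others are as follows.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Fields & Origin & $\cQ'$ & Yukawa coupling\\
\hline
three triplets $X$ & $\Db,\ \Db,\ \Phi$ & $4/3$ & those in $\Db$\\
three antitriplets $\overline X$ & $\Delta,\ \Delta,\ \Phi$ & $-4/3$ & no\\
one triplet $U$ & $\Delta$ & $-8/3$ & no\\
one antitriplet $\overline U$ & $\Db$ & $8/3$ & yes\\
\hline
\end{tabular}
\end{center}
The triplet of $\Phi$ belongs to $X$ because it has $B-L=\frac43$, whereas the other
triplets have $B-L=-\frac23$. The charges restrict the superpotential to
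\begin{align}
W_T={}&\overline T^{\,T}\cM(b)\,T+\overline X^{\,T}(\cN X+nT_1)
+(M_U\overline U+n'\,\overline T_1)\,U\nonumber\\
&+J_1T_1+J_X^TX+\bar J_1\overline T_1+\bar J_U\overline U ,
\end{align}
where the $J$'s are bilinears of matter fields. The $3\times3$ matrix $\cN$ and the
number $M_U$ are invertible for small $V_R$, by Tables \ref{t210} and \ref{t126}.

The fields $\overline X$ and $U$ appear linearly and have no sources. Their
equations of motion give $X=-\cN^{-1}nT_1$ and $\overline U=-n'\,\overline T_1/M_U$.
Eliminating $T$ and $\overline T$ as well, we find
\begin{equation}
W_{d=5}=-\frac{C(b)}{\det\cM(b)}\,
\Big(J_1-J_X^T\cN^{-1}n\Big)\Big(\bar J_1-\frac{n'}{M_U}\bar J_U\Big).
\label{W5}
\end{equation}
The structures $Y_{10}Y_{10}$, $Y_{10}Y_{126}$ and $Y_{126}Y_{126}$, for both
chiralities, share the single factor $C(b)$. It vanishes by
Eq.~(\ref{conditions}), while the denominator is nonzero by Eq.~(\ref{dets}). This
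proves (iv). In the supersymmetric limit the non-renormalization theorem keeps the
operators absent to all orders of perturbation theory.

The result is compatible with unification because two different cofactors are
involved. Proton decay depends on $\det\cM(b)/C(b)$, whereas the thresholds depend
on $\det\cM(b)/C(c)$. Without the adjoint the cofactors would be equal. Making them
small would then bring down a second pair of doublets, as in Ref.~\cite{BFKS}, or
remove $H_1$ from one of the light doublets.

The condition $C(b)=0$ is a tuning, and it need not be exact. If
$M_{23}=\kappa b(1+\varepsilon)$ and $M_{22}=0$, with the doublets kept light, then
\begin{equation}
\frac{C(b)}{\det\cM(b)}=\frac{x^2(2\varepsilon+\varepsilon^2)}{(1-x^2)M_{11}} .
\end{equation}
For the solution above its modulus is about
$|\varepsilon|/(3.5\times10^{16}\ {\rm GeV})$.

Gauge boson exchange remains. The standard estimate
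$\tau(p\to e^+\pi^0)\sim10^{35}\,{\rm yr}\,(M_V/10^{16}\,{\rm GeV})^4$ places our
solution above the limit of $2.4\times10^{34}$ yr \cite{SK}.

\section{The variant with a single $10_H$}\label{single}

If the only aim is to lower $V_R$, one can drop $H_2$, $H_3$ and the global
symmetry. The coupling $\lambda_4\tr[\Phi\tilde H_1\Db]$ is then allowed. Relative
to the minimal model, the new parameters are $m_4$, $\lambda_5$, $\lambda_6$ and
$\lambda_7$. One phase is absorbed in $A$, so the total is $26+8-1=33$.

The vacuum and both tables are unchanged. After $\Delta$ and $\Db$ are eliminated at
$V_R=0$, the doublets and triplets of $H_1$ have the mass terms
$M_{11}+(\lambda_3\lambda_4v/\eta)\Sigma_{D,T}$. Each $\Sigma$ is a sum of ratios
$S/D$ from Eq.~(\ref{DS}), taken with $-\Lambda/\eta v$ and $\Phi/v$ in place of
$\Omega$ and $\Gamma$:
\begin{equation}
\Sigma_D=\frac{3(1+x)^2}{3+7x}+\frac{3(1-x)^2}{5+11x},\qquad
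\Sigma_T=\frac{2(1+x+4x^2)}{3+7x}.
\end{equation}
The triplet in the blocks $(QL,ud)$ does not contribute, because $p=a$. Once the
doublet term is tuned to zero, the triplet term is
\begin{equation}
\frac{\lambda_3\lambda_4v}{\eta}(\Sigma_T-\Sigma_D)
=-\frac{\lambda_3\lambda_4v}{\eta}\,\frac{2(1-x^2)(7+17x)}{(3+7x)(5+11x)} .
\end{equation}
Statement (i) therefore holds for $\lambda_3\lambda_4\neq0$ and
$x\notin\cE\cup\{-7/17\}$.

The number 33 is the smallest possible among extensions of the minimal model by
tensors of dimension below 210, with no symmetry beyond $SO(10)$ and only two Yukawa
matrices. Indeed, an extra $10$, $120$ or $\overline{126}$ brings a new Yukawa
matrix, and an unpaired $126$ leaves massless charged states. Singlets only shift the
mass parameters of the minimal model, so they do not cure its spectrum. At least one
$45$ or one $54$ is thus needed, and these add 7 and 11 real parameters
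respectively.

This variant restricts the fermion fit. Eq.~(\ref{rs}) still holds, but the light
doublets now contain $\Delta$ as well. With $q'=q\lambda_4/\lambda_3$,
\begin{equation}
r^2=\frac{1+|q|^2+|sq'|^2}{1+|q'|^2+|sq|^2}.
\end{equation}
For $|s|<1$ the allowed range is exactly $|s|<r<1/|s|$. This excludes the fit
(\ref{fit}), which was made at $\tan\beta=10$. Since $r$ scales roughly as
$1/\tan\beta$, we estimate that $\tan\beta\gtrsim30$ is needed. The fits of
Ref.~\cite{DSS} do prefer $\tan\beta=38$ and $50$ to $\tan\beta=10$, but we have not
checked that their minima obey the bound.

\section{Discussion and conclusion}

We have shown that the minimal Yukawa sector of SUSY $SO(10)$ requires neither a
split superpartner spectrum nor charged Higgs multiplets at an intermediate scale.
One adjoint serves two purposes. It keeps all charged states heavy when $B-L$ is
broken at a low scale, and it separates the cofactor that controls proton decay from
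the one that controls unification. With $C(b)=0$ the proton lifetime puts no lower
bound on the sfermion masses.

In the counting that gives 26 and 37 for the earlier models, the theory with three
$10$'s has 39 real parameters. Its Higgs sector has 16 complex parameters, from which
five phases and a $U(2)$ rotation of $H_{2,3}$ remove nine real ones. The Yukawa and
gauge couplings add 16. The condition $C(b)=0$ leaves 37.

Several limitations should be noted. The new condition is radiatively stable, but no
symmetry enforces it, and unlike Ref.~\cite{BFKS} we do not address the strong CP
problem. We have made no new fit. Our explicit solution uses the fit of
Ref.~\cite{BBS}, which assumed 100 TeV sfermions in the running. Fits for lighter
spectra are covered by (i)--(iv), but $K_T$ and $K_G$ vary quickly with $x$, so the
sizes of the couplings and gauge boson masses must be evaluated again in each case.

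Finally, the one-loop $SO(10)$ beta coefficient is 119, compared with 121 in the
$54_H$ model. As in other theories with a $210_H$ and a $126_H$ pair, the Landau pole
is close to the GUT scale. In our solution it lies near $10^{17}$ GeV, comparable to
the largest masses, so thresholds beyond one loop may be sizable. They do not affect
the cancellation in Eq.~(\ref{W5}), which is a property of the superpotential.

\appendix
\section{Details of the spectrum calculation}\label{details}

We set $V_R=0$ and define the diagonal matrices
\begin{equation}
\Omega=m_1+\lambda_1\Phi+\lambda_7A,\qquad \Gamma=\lambda_5A+\lambda_7\Phi,\qquad
\Lambda=m_2+\lambda_2\Phi+\lambda_6A .
\end{equation}
Dropping the superscript $c$, their entries in the vacuum (\ref{ansatz}),
(\ref{solution}) are
\begin{equation}
\begin{array}{c|ccccc}
 &\Phi/v&A/v&\Omega/\lambda v&\Gamma/\lambda v&-\Lambda/\eta v\\ \hline
\nu&4+6x&3x+2&3-3x^2&2-9x-18x^2&0\\
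e&4-6x&3x-2&3-3x^2&-2-9x+18x^2&4(1+3x)\\
u&-2x&2-x&(9x+1)(x-1)&2-x+6x^2&4(1+3x)\\
d&2x&-2-x&(9x-1)(x+1)&-2-x-6x^2&8(1+x)\\
Q&-2&x&3x^2-3&7x&8(1+x)\\
L&2&-3x&15x^2+1&-9x&4(1+3x)
\end{array}
\label{entries}
\end{equation}
Every fluctuation splits into blocks $ij$, with $i,j\in\{\nu,e,u,d,Q,L\}$. For a
diagonal matrix $Z$, let $\hat Z$ multiply the block $ij$ by $(Z_i+Z_j)/2$. The
quadratic terms of Eq.~(\ref{W}) that do not involve the $H_I$ are
\begin{equation}
W_2=\tfrac12\langle\delta\Phi\,\hat\Omega\,\delta\Phi\rangle
+\langle\delta\Phi\,\hat\Gamma\,\delta A\rangle
+\tfrac12\langle\delta A\,(m_4+\lambda_5\hat\Phi)\,\delta A\rangle
+\tr[\Delta\,\hat\Lambda\,\Db].
\end{equation}
A multiplet that occurs in just one block thus has mass $(\Omega_i+\Omega_j)/2$ or
$(\Lambda_i+\Lambda_j)/2$. This gives all unmixed entries of the tables.

\vspace{6pt}\noindent\textbf{Mixed states.}
Suppose that a charged multiplet occurs in several blocks $k$. Its copy in the $45$
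(or in the $10$, for symmetric matrices) is a unit vector $\mathbf e$ with components
$\sqrt{w_k}$. Its copies in the $210$ (or $\overline{126}$) span $\mathbf e^\perp$. A
root generator of $SO(10)$ has four nonzero entries of equal modulus in the spinor. A
weight vector of the $10$ likewise couples four pairs of spinor weights with equal
modulus. Hence $4w_k$ counts the entries or pairs that fall in block $k$, which gives
the weights in the tables.

Let $\Omega_k$ and $\Gamma_k$ be the eigenvalues of $\hat\Omega$ and $\hat\Gamma$ on
block $k$. Let $\Omega_\perp$ be the compression of $\hat\Omega$ to $\mathbf e^\perp$,
and $\gamma$ the projection of $\hat\Gamma\mathbf e$ on $\mathbf e^\perp$. Then
\begin{equation}
\begin{aligned}
D&\equiv\det\Omega_\perp=\sum_kw_k\prod_{l\neq k}\Omega_l,\\
S&\equiv\gamma^T{\rm adj}(\Omega_\perp)\,\gamma
=\sum_{k<l}w_kw_l(\Gamma_k-\Gamma_l)^2\prod_{j\neq k,l}\Omega_j .
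\end{aligned}
\label{DS}
\end{equation}
The first identity is Cramer's rule,
$D=\mathbf e^T{\rm adj}(\hat\Omega)\,\mathbf e$. The second follows from
\[
\Omega_\perp^{-1}=\hat\Omega^{-1}
-\frac{\hat\Omega^{-1}\mathbf e\,\mathbf e^T\hat\Omega^{-1}}
{\mathbf e^T\hat\Omega^{-1}\mathbf e}
\]
and Lagrange's identity. Both are polynomial identities, so they also hold when some
$\Omega_k$ vanish. The first, with $\Lambda$ in place of $\Omega$, gives the doublet
and triplet entries of Table \ref{t126}.

The determinant of a $45$--$210$ sector is $M_AD-S$, where
$M_A=m_4+\lambda_5\,\mathbf e^T\hat\Phi\,\mathbf e$. In units $\lambda v=1$, both
sectors without a Goldstone mode have $M_A=6x^2-2$, and
\begin{align}
(1,3,0):&\quad D=12x^2, && S=48x^2,\\
(8,1,0):&\quad D=(x^2-1)(54x^2-2), && S=(x^2-1)(108x^4+96x^2+4).
\end{align}
These give the two determinants in Table \ref{t210}.

\vspace{6pt}\noindent\textbf{Goldstone sectors.}
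In the other four sectors gauge invariance supplies a null vector $\xi$, the
commutator of the broken generator with the VEVs. Its $45$ component is
$\xi_A=(A_i-A_j)/2$, and its $210$ part has components
$\sqrt{w_k}\,(\Phi_i-\Phi_j)/2$, with each block oriented along the generator. Since
$D\neq0$, there is no other zero mode. As a check, Eq.~(\ref{DS}) gives
$M_AD=S=12x^2$ for $(1,1,1)$, and $M_AD=S=2x(x+1)(2x+1)(3x-1)^3$ for
$(3,2,\frac16)$.

For a root generator $E$, normalized by $\tr E^\dagger E=2$, the kinetic terms give
\[
M_V^2=2g^2\sum_{Z=A,\Phi}\langle[E,Z]^\dagger[E,Z]\rangle=g^2\|\xi\|^2 .
\]
Explicitly,
\begin{equation}
\begin{gathered}
M_{(3,2,5/6)}=2g|v(1-x)|,\qquad M_{(3,2,1/6)}=2g|v(1+x)|,\\
M_{(3,1,2/3)}=M_{(1,1,1)}=2g|v|\sqrt{1+3|x|^2}.
\end{gathered}
\label{vectors}
\end{equation}

\vspace{6pt}\noindent\textbf{Singlets.}
Let $E_p,E_a,E_\omega,E_b,E_c$ be the derivatives of Eq.~(\ref{Wvev}), divided by the
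kinetic weights $1,3,6,3,2$. Their Jacobian is similar to the singlet mass matrix. It
preserves the plane $\delta p=\delta a=\delta c$, $\delta\omega=\delta b$, on which it
acts as $\lambda vR_2$. On the quotient it acts as
$\lambda vR_3=\partial(E_a-E_p,E_b-E_\omega,E_c-E_p)/\partial(a,b,c)$, where
\begin{equation}
R_2=\begin{pmatrix}1-3x^2&-3x\\-2x&3-6x^2\end{pmatrix},\qquad
R_3=\begin{pmatrix}15x^2+1&8x&-6x^2-2\\0&12x^2&4x\\0&12x&6x^2-2\end{pmatrix}.
\end{equation}
The determinants are $3(6x^2-1)(x^2-1)$ and $72x^2(x^2-1)(15x^2+1)$, and their
product gives Eq.~(\ref{singlets}).

A nonzero $\sigma\bar\sigma$ adds $\eta\sigma\bar\sigma$ to each of the five
equations. Eliminating the heavy singlets gives, at leading order and up to a
constant,
\begin{equation}
W_{\rm eff}=-\frac{\eta^2}{2\lambda v}\,(6,\,9)\,R_2^{-1}\binom11\,
(\sigma\bar\sigma-V_R^2)^2
=\frac{3\eta^2(3+7x)\,(\sigma\bar\sigma-V_R^2)^2}{2\lambda v(1+x)(6x^2-1)} .
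\label{radial}
\end{equation}
The coefficient is nonzero for $x\notin\cE$, so the $B-L$ breaking direction is not
flat.

\end{document}
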